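\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criterion}{Hamilton's criterion}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\kn}{\owedge}

\begin{document}

\title{The PIC1 sphere theorem from a single family of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brendle's theorem that the normalized Ricci flow takes a compact PIC1 manifold to a spherical space form. One explicit family of invariant cones joins the PIC1 cone directly to the curvature tensors of round spheres. The proof does not pass through nonnegative sectional or complex sectional curvature. Apart from standard formulas, it quotes only Hamilton's convergence criterion of 1986.
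\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem.

\begin{theorem}[Brendle \cite{B1}]\label{main}
Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n\ge4$. Assume that
\begin{equation}\label{pic1}
R_{1313}+\lambda^2R_{1414}+R_{2323}+\lambda^2R_{2424}-2\lambda R_{1234}>0
\end{equation}
for all orthonormal four-frames and all $\lambda\in[-1,1]$. Then the normalized Ricci flow starting at $g_0$ exists for all time and converges to a metric of constant curvature.
\end{theorem}

Condition \eqref{pic1} is called PIC1. Let $C$ be the cone of algebraic curvature tensors that satisfy the corresponding weak inequality. We write $I$ for the curvature tensor of the unit sphere and $\frac{d}{dt}R=Q(R)$ for Hamilton's ODE. Like the original proof, ours ends with the following general result; see \cite[\S5]{H2} and, for this formulation, \cite[Chapter 5]{B2}.

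\begin{criterion}
Let $n\ge3$, and let $F$ be a closed, convex, $O(n)$-invariant set of algebraic curvature tensors that is preserved by the ODE. Suppose that $R/|R|\to I/|I|$ as $|R|\to\infty$ in $F$. If a compact connected $n$-manifold has positive scalar curvature and its curvature tensor lies in $F$ at every point, then its normalized Ricci flow exists for all time and converges smoothly to a metric of constant positive curvature.
\end{criterion}

Such an $F$ is called a \emph{pinching set}. The problem is to construct one.

\subsection*{Previous proofs}
Theorem \ref{main} extends the convergence theorems of Hamilton \cite{H1,H2}, B\"ohm and Wilking \cite{BW}, and Brendle and Schoen \cite{BS}. The original proof uses the invariance of nonnegative isotropic curvature \cite{BS,N}. The simplest proof we know of is Brendle's, with its invariance statements obtained by Wilking's Lie algebraic argument \cite{W}; see \cite[\S4]{T} for an account. It has three stages.
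\begin{enumerate}
\item[(A)] Let $E$ be the non-conical set given by the condition that $M\times S^2(1)$ has nonnegative isotropic curvature. One shows that $E$ and its images under suitable B\"ohm--Wilking maps $\ell_{a,b}$ are invariant. This leads from PIC1 to the cone of nonnegative complex sectional curvature (weak PIC2), up to a bounded error.
\item[(B)] A first family of cones deforms the PIC2 cone inward \cite[Lemma 3.4]{BW}, \cite{BS}.
\item[(C)] A second family, with different estimates, continues the deformation to the ray through $I$ \cite[Lemma 3.5]{BW}, \cite{BS}.
\end{enumerate}
Each stage uses the B\"ohm--Wilking formula for $\ell_{a,b}^{-1}\circ Q\circ\ell_{a,b}$. Stage (A) is needed because (B) and (C) use nonnegative sectional curvature to preserve Ricci pinching. As Richard points out \cite[\S2]{R}, this proof does not produce a pinching family of cones that starts at $C$.

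\subsection*{What is new}
We replace all three stages by one family. For $q\in[0,\frac1n]$ put
\[
\tau=1-nq,\qquad \beta=1-(n-2)q,\qquad
\eps=\frac{q^4}{\beta\tau+(n-1)q^2},\qquad \kappa=q^2+\eps .
\]
With $\kn$ the Kulkarni--Nomizu product, define two linear maps and a cone:
\begin{gather*}
Y_q(R)=\Ric(R)-q\scal(R)\,g,\\
T_q(R)=R-q\,Y_q(R)\kn g-\kappa\scal(R)\,I,\\
C_q=\{R:\ Y_q(R)\ge0,\ T_q(R)\in C\}.
\end{gather*}
Then $C_0=C$, and $C_{1/n}$ consists of multiples of $I$. The new result, Proposition \ref{inward}, is that \emph{$Q$ points strictly into $C_q$ at every nonzero boundary point, for all $0<q<\frac1n$}. An elementary inequality, Lemma \ref{ricci}(b), takes the place of nonnegative sectional curvature. The two boundary checks then reduce to the fact that $\eps>0$.

Several ideas are borrowed. B\"ohm and Wilking introduced cones of this shape, in which a linear preimage of an invariant cone is cut by a Ricci pinching condition. They also discovered the cancellation of the Weyl curvature that we use in Section \ref{cones}. Lemma \ref{wilking} and its proof are Wilking's. Section \ref{set} is a version of the passage from cones to pinching sets in \cite[\S4]{BW} and \cite{BS}. We prove everything we need from these sources, and use no result of \cite{B1}.

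\section{Notation and an identity}

We regard algebraic curvature tensors on $(\R^n,g)$ as self-adjoint operators on $\Lambda^2\R^n=\mathfrak{so}(n)$, with orthonormal basis $e_i\wedge e_j$, $i<j$. Thus $I$ is the identity. We extend them complex linearly to $\Lambda^2\C^n=\mathfrak{so}(n,\C)$, where $\langle\cdot,\cdot\rangle$ is the Hermitian product. For symmetric two-tensors $A,H$ put
\begin{gather*}
(A\kn H)_{ijkl}=A_{ik}H_{jl}-A_{il}H_{jk}-A_{jk}H_{il}+A_{jl}H_{ik},\\
R[A]_{ik}=\sum_{a,b}R_{iakb}A_{ab}.
\end{gather*}
Then $g\kn g=2I$, $R[g]=\Ric(R)$, and $\Ric(A\kn g)=(n-2)A+(\tr A)g$.

Under the Ricci flow, in moving frames, $\partial_tR=\Delta R+2Q(R)$, where
\[
Q(R)=R^2+R^\#,\qquad
R^\#_{ijkl}=\sum_{a,b}(R_{iakb}R_{jalb}-R_{ialb}R_{jakb}).
\]
We use the standard Lie algebraic form of this definition and the standard traces of $Q$ (see \cite{H2}, or \cite[\S1]{BW} and \cite{W} for our normalization):
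\begin{gather}
\langle R^\#v,v\rangle=-\tfrac12\tr(\ad_v\,R\,\ad_{\bar v}\,R),\label{sharp}\\
\Ric(Q(R))=R[\Ric(R)],\qquad \scal(Q(R))=|\Ric(R)|^2.\label{traces}
\end{gather}
If $B$ is diagonal in the basis $e_i\wedge e_j$, with eigenvalues $B_{ij}$, then the definition shows that $Q(B)$ is diagonal too, with eigenvalues
\begin{equation}\label{diag}
Q(B)_{ij}=B_{ij}^2+\sum_{l\ne i,j}B_{il}B_{jl}.
\end{equation}

\begin{lemma}\label{polar}
If $A$ is symmetric and $B=A\kn g$, then
\[
Q(R+B)=Q(R)+R[A]\kn g+\Ric(R)\kn A+Q(B).
\]
\end{lemma}

\begin{proof}
Diagonalize $A$, with eigenvalues $\alpha_i$. Fix $i,j,k,l$ and put $\alpha=\alpha_i+\alpha_j+\alpha_k+\alpha_l$. Since $B_{jalb}=(\alpha_j+\alpha_a)(\delta_{jl}\delta_{ab}-\delta_{jb}\delta_{al})$, we have
\[
X_{ijkl}:=\sum_{a,b}R_{iakb}B_{jalb}
=R[A]_{ik}\,g_{jl}+\Ric_{ik}A_{jl}+(\alpha_j+\alpha_l)R_{iljk}.
\]
The mixed terms of $(R+B)^\#_{ijkl}$ are $X_{ijkl}-X_{ijlk}-X_{jikl}+X_{jilk}$. In this sum, the first two terms of $X$ give $R[A]\kn g+\Ric\kn A$. The third gives $\alpha(R_{iljk}+R_{iklj})=-\alpha R_{ijkl}$, by the Bianchi identity. This cancels the mixed terms $(RB+BR)_{ijkl}=\alpha R_{ijkl}$ of $(R+B)^2$.
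\end{proof}

\section{Two lemmas on the PIC1 cone}

\begin{lemma}\label{ricci}
Let $T\in C$.
\begin{enumerate}
\item[(a)] $\Ric(T)\ge0$, and $\scal(T)>0$ unless $T=0$.
\item[(b)] $T[\Ric(T)](e,e)\ge0$ for every eigenvector $e$ of $\Ric(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any orthonormal basis write $K_{ij}=T_{ijij}$. Taking $\lambda=0$ in the definition of $C$ gives $K_{ij}+K_{il}\ge0$ for distinct $i,j,l$. So, for fixed $i$, any sum of two or more of the numbers $K_{ij}$, $j\neq i$, is nonnegative.

(a) In particular $\Ric(T)\ge0$. If $\scal(T)=0$, then all the sums $K_{ij}+K_{il}$ vanish, since their total is a multiple of $\scal(T)$. Then $K_{ij}=-K_{il}=K_{jl}=-K_{ij}$. So all sectional curvatures vanish, and $T=0$.

(b) Diagonalize $\Ric(T)$, with eigenvalues $r_i\ge0$ and with $e_1$ parallel to $e$. We must show that $\sum_{l\ge2}K_{1l}r_l\ge0$. This is clear unless some $K_{1l}$ is negative, say $K_{12}=-a<0$. For $l\ge3$ we then have $K_{1l}\ge a$. We also have $r_l\ge K_{2l}$, because the difference is a sum of $n-2\ge2$ of the numbers $K_{lj}$. Hence
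\[
\sum_{l\ge2}K_{1l}r_l\ \ge\ a\Big(\sum_{l\ge3}r_l-r_2\Big)\ \ge\ a\Big(\sum_{l\ge3}K_{2l}-r_2\Big)=a^2.\qedhere
\]
\end{proof}

Extend $g$ complex bilinearly, and consider the $SO(n,\C)$-invariant set
\[
\Sigma=\{z\wedge w:\ z,w\in\C^n,\ g(z,z)=g(z,w)=0\}.
\]
It consists of the complex multiples of the bivectors
\[
v=(e_1+ie_2)\wedge(e_3+i\lambda e_4),\qquad e_1,\dots,e_4\text{ orthonormal},\quad\lambda\in[-1,1].
\]
Indeed, given $z\wedge w\ne0$ in $\Sigma$, scale $z$ to the form $e_1+ie_2$. Subtract a multiple of $z$ from $w$ to make it orthogonal to $e_1$ and $e_2$. Then multiply $w$ by a scalar so that $g(w,w)\ge0$ and $|\operatorname{Re}w|=1$.

By the Bianchi identity, $\langle Rv,v\rangle$ is the left side of \eqref{pic1}. Therefore
\[
C=\{R:\ \langle Rv,v\rangle\ge0\text{ for all }v\in\Sigma\}.
\]

\begin{lemma}[Wilking \cite{W}]\label{wilking}
If $T\in C$, $v\in\Sigma$ and $\langle Tv,v\rangle=0$, then $\langle Q(T)v,v\rangle\ge0$.
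\end{lemma}

\begin{proof}
For $x\in\mathfrak{so}(n,\C)$, the holomorphic curve $v(\zeta)=\exp(\zeta\ad_x)v$ lies in $\Sigma$. So $\langle Tv(\zeta),v(\zeta)\rangle$ has a minimum at $\zeta=0$. Taking its Laplacian there gives $\langle T[x,v],[x,v]\rangle\ge0$. Thus $T$ is nonnegative on the image of $L=\ad_v$. By conjugation, it is also nonnegative on the image of $L^*=-\ad_{\bar v}$.

The first fact says that $P=L^*TL\ge0$. The eigenvectors of $P$ with nonzero eigenvalue lie in the image of $L^*$, so the second fact gives $\tr(TP)\ge0$. By \eqref{sharp},
$\langle Q(T)v,v\rangle=|Tv|^2+\frac12\tr(TP)\ge0$.
\end{proof}

\section{The vector field points into the cones}\label{cones}

Put $\rho=q^2-(n-1)\eps$. Taking traces in the definitions, and using $q-q\tau-(n-1)\kappa=\rho$, we find
\begin{equation}\label{ricT}
\tr Y_q(R)=\tau\scal(R),\qquad
\Ric(T_q(R))=\beta\,Y_q(R)+\rho\scal(R)\,g .
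\end{equation}
The definition of $\eps$ says exactly that $\beta\tau\eps=q^2\rho$.

In this section $0<q<\frac1n$. Then $\tau$, $\beta=\tau+2q$, $\eps$ and $\rho$ are positive. Since $\eps>0$, we have $\rho<q^2<\kappa$. Multiplying by $\rho$ gives
\begin{equation}\label{key}
\rho^2<\beta\tau\eps<\kappa\rho .
\end{equation}
Each of these two inequalities handles one part of the boundary of $C_q$.

\begin{proposition}\label{inward}
Let $0<q<\frac1n$ and $R\in C_q\setminus\{0\}$. Then $\scal(R)>0$, and:
\begin{enumerate}
\item[(a)] if $e\in\R^n\setminus\{0\}$ and $Y_q(R)(e,e)=0$, then $Y_q(Q(R))(e,e)>0$;
\item[(b)] if $v\in\Sigma\setminus\{0\}$ and $\langle T_q(R)v,v\rangle=0$, then $\langle T_q(Q(R))v,v\rangle>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=Y_q(R)$, $T=T_q(R)$ and $\Ric=\Ric(R)$. By \eqref{ricT}, $\scal(R)\ge0$. Equality would give $Y=0$ and $R=T\in C$, contrary to Lemma \ref{ricci}(a). So we may scale to $\scal(R)=1$.

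Choose an orthonormal basis that diagonalizes $Y$. The eigenvalues satisfy $y_i\ge0$ and $\sum y_i=\tau$. We have $R=T+B$, where
\[
B=A\kn g,\qquad A=qY+\tfrac\kappa2g,\qquad B_{ij}=q(y_i+y_j)+\kappa .
\]
Since $\Ric=Y+qg$, we have $|\Ric|^2=|Y|^2+q\tau+q$, and so
\[
Z:=\Ric-|\Ric|^2g=Y-(|Y|^2+q\tau)\,g .
\]
By \eqref{traces},
\begin{equation}\label{Ydot}
Y_q(Q(R))=R[Y]+qZ .
\end{equation}

(a) Since $Y\ge0$, the vector $e$ lies in the kernel of $Y$. We may assume $e=e_1$ and $y_1=0$. Then \eqref{Ydot} gives
\[
Y_q(Q(R))_{11}=T[Y]_{11}+\sum_l(qy_l+\kappa)y_l-q(|Y|^2+q\tau)=T[Y]_{11}+\tau\eps .
\]
By \eqref{ricT}, $\beta Y=\Ric(T)-\rho g$, and $e_1$ is an eigenvector of $\Ric(T)$ with eigenvalue $\rho$. Lemma \ref{ricci}(b) gives
\[
\beta\,T[Y]_{11}=T[\Ric(T)]_{11}-\rho^2\ge-\rho^2 .
\]
Hence $\beta\,Y_q(Q(R))_{11}\ge\beta\tau\eps-\rho^2>0$, by \eqref{key}.

(b) By Lemma \ref{wilking}, it suffices to show that $D=T_q(Q(R))-Q(T)$ is positive definite. From \eqref{traces}, \eqref{Ydot} and Lemma \ref{polar} (applied to $-A$),
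\begin{align*}
T_q(Q(R))&=Q(R)-\big(qR[Y]+q^2Z+\tfrac\kappa2|\Ric|^2g\big)\kn g,\\
Q(T)&=Q(R)-\big(qR[Y]+\tfrac\kappa2\Ric\big)\kn g-\Ric\kn A+Q(B).
\end{align*}
Subtracting,
\[
D=\Ric\kn A+\big(\tfrac\kappa2-q^2\big)\,Z\kn g-Q(B).
\]
All three terms are diagonal in the basis $e_i\wedge e_j$. Fix $i\ne j$ and put $\sigma=y_i+y_j$. Using \eqref{diag} and $\sum_{l\ne i,j}y_l=\tau-\sigma$, we obtain the eigenvalues
\begin{align*}
(\Ric\kn A)_{ij}&=2q\,y_iy_j+\big(q^2+\tfrac\kappa2\big)\sigma+q\kappa,\\
(Z\kn g)_{ij}&=\sigma-2|Y|^2-2q\tau,\\
Q(B)_{ij}&=(q\sigma+\kappa)^2+\sum_{l\ne i,j}(qy_i+\kappa+qy_l)(qy_j+\kappa+qy_l)\\
&=(n-2)q^2y_iy_j+q^2\big(|Y|^2-y_i^2-y_j^2\big)\\
&\qquad+\big((n-2)q\kappa+q^2\tau\big)\sigma+(n-1)\kappa^2+2q\kappa\tau .
\end{align*}
Collect terms, using $\kappa-q^2=\eps$ and $q-q\tau-(n-1)\kappa=\rho$:
\[
D_{ij}=q(1+\beta)y_iy_j+q^2(y_i^2+y_j^2)+(\kappa\beta-q^2\tau)\sigma+\kappa\rho-\eps\big(|Y|^2+2q\tau\big).
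\]
The first three terms are nonnegative, since $Y\geq0$, $\kappa>q^2$ and $\beta>\tau$. Also $|Y|^2+2q\tau\le\tau^2+2q\tau=\beta\tau$. Hence $D_{ij}\ge\kappa\rho-\beta\tau\eps>0$, by \eqref{key}.
\end{proof}

\section{The pinching set}\label{set}

Let $\Xi$ be the disjoint union of the unit sphere of $\R^n$ and the set of unit elements of $\Sigma$. It is compact. For $\xi\in\Xi$ let $f_{q,\xi}(R)$ be $Y_q(R)(\xi,\xi)$ or $\langle T_q(R)\xi,\xi\rangle$, respectively. These functions are linear in $R$. Put
\[
m_q(R)=\min_{\xi\in\Xi}f_{q,\xi}(R),\qquad\text{so that}\quad C_q=\{m_q\ge0\}.
\]
The function $m_q(R)$ is jointly continuous in $q\in[0,\frac1n]$ and $R$. In $R$ it is $O(n)$-invariant, positively homogeneous and superadditive. For $q<\frac1n$ we have $m_q(I)>0$, because $Y_q(I)$ and $T_q(I)$ are multiples of $g$ and $I$, and these multiples are positive by \eqref{ricT}.

\begin{lemma}\label{step}
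For each compact interval $J\subset(0,\frac1n)$ there is $h>0$ with the following property. Let $p,q\in J$ with $|p-q|\le h$, let $N\ge0$, and let $R(t)$, $0\le t<t_*$, solve the ODE. If $m_p(R(t)+NI)>0$ for all $t$ and $m_q(R(0)+2NI)>0$, then $m_q(R(t)+2NI)>0$ for all $t$.
\end{lemma}

\begin{proof}
The triples $(q,\xi,S)$ with $q\in J$, $S\in C_q$, $|S|=1$ and $f_{q,\xi}(S)=0$ form a compact set. On it $f_{q,\xi}(Q(S))>0$, by Proposition \ref{inward}. By continuity and scaling, there is $\theta>0$ such that
\begin{equation}\label{robust}
f_{q,\xi}(Q(S-aI))>0
\end{equation}
whenever $q\in J$, $S\in C_q$, $f_{q,\xi}(S)=0$ and $0\le a<\theta|S|$. Let $c=\min_{p\in J}m_p(I)>0$. Choose $h$ so that $|m_p(S)-m_q(S)|\le\frac12c\theta|S|$ for all $S$ and all $p,q\in J$ with $|p-q|\le h$.

Suppose that $m_q(R(t)+2NI)$ first vanishes at $t_0>0$. Put $S=R(t_0)+2NI$ and choose $\xi$ with $f_{q,\xi}(S)=0$. Then
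\[
cN<m_p(R(t_0)+NI)+m_p(NI)\le m_p(S)\le\tfrac12c\theta|S| .
\]
So \eqref{robust} applies with $a=2N$. It says that $f_{q,\xi}(R(t)+2NI)$ has positive derivative at $t_0$. This is impossible, since that function is positive before $t_0$ and zero at $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal K$ be the compact set of curvature tensors of $g_0$, taken at all points and in all orthonormal frames. By \eqref{pic1}, these tensors are positive on $\Sigma\setminus\{0\}$ and have positive Ricci curvature. That is, $m_0>0$ on $\mathcal K$. Choose $q_0\in(0,\frac1n)$ so that $m_{q_0}>0$ on $\mathcal K$.

Divide $[q_0,\frac1n)$ into consecutive compact intervals, and subdivide each of them into finitely many steps of length at most its constant $h$. This gives $q_0<q_1<\cdots$ with $q_j\to\frac1n$, such that Lemma \ref{step} applies to each pair $(q_j,q_{j+1})$. Put $N_0=0$. For $j\geq1$ choose $N_j\ge2N_{j-1}$ so large that $m_{q_j}(R+N_jI)>0$ for all $R\in\mathcal K$. Then
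\[
U=\{R:\ m_{q_j}(R+N_jI)>0\text{ for all }j\ge0\}
\]
is convex and $O(n)$-invariant, and contains $\mathcal K$.

Let $R(t)$ solve the ODE with $R(0)\in U$. Its scalar curvature is initially positive and is nondecreasing by \eqref{traces}, so $R(t)\ne0$. It follows that $m_{q_0}(R(t))$ stays positive. Indeed, at a first zero some $f_{q_0,\xi}(R(t))$ would vanish with nonpositive derivative, contrary to Proposition \ref{inward}. Next, suppose that $m_{q_j}(R(t)+N_jI)$ stays positive. Then so does $m_{q_j}(R(t)+\frac12N_{j+1}I)$, and by Lemma \ref{step} so does $m_{q_{j+1}}(R(t)+N_{j+1}I)$. By induction, the ODE preserves $U$. By continuous dependence on initial data, it also preserves the closure $F$ of $U$.

Finally, let $S$ be a limit of $R_k/|R_k|$, where $R_k\in F$ and $|R_k|\to\infty$. Then $m_{q_j}(S)\ge0$ for every $j$. Hence $\scal(S)>0$ and, letting $j\to\infty$, $S\in C_{1/n}$. At $q=\frac1n$ we have $\tau=\rho=0$. So \eqref{ricT} gives first $Y_{1/n}(S)=0$ and then $\Ric(T_{1/n}(S))=0$. By Lemma \ref{ricci}(a), $T_{1/n}(S)=0$. Thus $S=\kappa\scal(S)I$, which means that $S=I/|I|$.

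So $F$ is a pinching set containing $\mathcal K$, and Hamilton's criterion completes the proof.
\end{proof}

\begin{remark}
The proof also works for $n=3$, with $C$ defined by $\Sigma$. In that case $\Sigma$ consists of the multiples of the bivectors $(e_1+ie_2)\wedge e_3$, and $C=\{\Ric\ge0\}$. The only other change is in Lemma \ref{ricci}(b), where $r_3\ge K_{23}$ now holds because $K_{13}\ge a>0$. So the same family also gives Hamilton's theorem on three-manifolds with positive Ricci curvature \cite{H1}.
\end{remark}

\end{document}
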